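\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Subnormality of Module Tensor Products]
{Subnormality of Module Tensor Products is Decided by One Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L^2_a(\mathbb D,w_s)$, $s>0$, be the weighted Bergman module with reproducing kernel $\sum_{n\ge0}(sn+1)z^n\overline w^n$. Anand and Chavan determined when $L^2_a(\mathbb D,w_{s_1})\otimes_{\mathbb C[z]}L^2_a(\mathbb D,w_{s_2})$ is subnormal, and thereby answered a question of Salinas in the negative. The criterion is stated in terms of the roots of a cubic polynomial. We give a short proof of their theorem in full. The candidate for the representing density is written as the integral of an exponential over a triangle. Tonelli's theorem then settles the case of real roots, and one integration by parts settles the case of non-real roots, each in both directions. No partial fractions, interpolation theorems or estimates are needed.
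\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb N=\{0,1,2,\ldots\}$, and consider a diagonal kernel
\[
\kappa(z,w)=\sum_{n\in\mathbb N}a_nz^n\overline w^n\qquad(a_n>0)
\]
on the open unit disc $\mathbb D$. The monomials form an orthogonal basis of its reproducing kernel Hilbert space $\mathscr H_\kappa$, and $\|z^n\|^2=1/a_n$. When the operator $\mathscr M_z$ of multiplication by $z$ is bounded, it makes $\mathscr H_\kappa$ a \emph{Hilbert module} over $\mathbb C[z]$. The module is called \emph{subnormal} if $\mathscr M_z$ has a normal extension.

A sequence $\{m_n\}_{n\in\mathbb N}$ is a \emph{Hausdorff moment sequence} if $m_n=\int_{[0,1]}t^n\,d\mu(t)$ for all $n$, where $\mu$ is a finite positive Borel measure. If $\{a_n\}$ is nondecreasing, then $\mathscr M_z$ is a contractive weighted shift. In that case the classical criterion of Berger and Gellar--Wallen \cite[Theorem II.6.10]{Co} reads
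\begin{equation}\label{berger}
\mathscr H_\kappa\text{ is subnormal}\iff\{1/a_n\}_{n\in\mathbb N}\text{ is a Hausdorff moment sequence}.
\end{equation}

\begin{example}
For $s>0$, let $L^2_a(\mathbb D,w_s)$ consist of the holomorphic functions on $\mathbb D$ that are square integrable against $w_s\,dA$, where $dA$ is area measure and $w_s(z)=\frac1{s\pi}|z|^{2(1-s)/s}$. Polar coordinates give $\|z^n\|^2=1/(sn+1)$, so its kernel is
\[
\kappa_s(z,w)=\sum_{n\in\mathbb N}(sn+1)z^n\overline w^n .
\]
This module is subnormal, since multiplication by $z$ on $L^2(w_s\,dA)$ is normal.
\end{example}

Salinas \cite[Corollary 3.6]{Sa} identified the module tensor product of such spaces with the space of the product kernel. As in \cite{AC}, we work with this realization:
\begin{equation}\label{tensor}
L^2_a(\mathbb D,w_{s_1})\otimes_{\mathbb C[z]}L^2_a(\mathbb D,w_{s_2})=\mathscr H_\kappa,\qquad\kappa=\kappa_{s_1}\kappa_{s_2}.
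\end{equation}
He also raised the following problem \cite[Remark 3.7]{Sa}.

\begin{question}\label{Q}
Does the module tensor product preserve subnormality?
\end{question}

Anand and Chavan showed that it does not. Further counterexamples, with the Hardy module as one factor, are due to Reza and Zhang \cite{RZ}, and the question is placed in the setting of quotient modules in \cite{ABCS}. Our purpose is to give a simpler proof of the classification \cite[Theorem 1.5]{AC}, which we now state.

\begin{theorem}[Anand--Chavan]\label{main}
Let $s_1,s_2>0$, and let $\mathscr H_\kappa$ be the module \eqref{tensor}. There is a cubic polynomial $p$ such that $\|z^n\|^2_{\mathscr H_\kappa}=1/p(n)$ for all $n\in\mathbb N$, and its roots in $\mathbb C$ govern subnormality as follows.
\begin{enumerate}
\item Suppose that the roots of $p$ are real. Then $\mathscr H_\kappa$ is subnormal if and only if they are all negative.
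\item Suppose that $p$ has a non-real root $z_0$. Then $\mathscr H_\kappa$ is subnormal if and only if $\re z_0\le-1$.
\end{enumerate}
\end{theorem}

Throughout, $\mathfrak s=s_1+s_2$ and $\mathfrak p=s_1s_2$. In these parameters the theorem takes the following form \cite[Corollary 1.6]{AC}.

\begin{corollary}\label{coro}
The module \eqref{tensor} is subnormal precisely when
\[
\mathfrak s\ge\mathfrak p\qquad\text{or}\qquad3\mathfrak s-\mathfrak p\ge\sqrt{24\mathfrak p}.
\]
In particular, for $s_1=s_2=s$ it is subnormal precisely when $s\le2$.
\end{corollary}

The proof in \cite{AC} computes a signed density for $\{1/p(n)\}$ in four configurations of the roots, three of them taken from \cite[Theorem 3.1]{AC2}. It excludes roots in the closed right half plane by means of an interpolation result \cite[Proposition 4.1]{AC2}. The remaining non-real roots are divided into three ranges, one of which requires separate estimates on two subintervals. Reza and Zhang quote the cubic case from \cite{AC}.

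We keep the plan of \cite{AC}, which is to compare a representing measure with a signed density after shifting the sequence. The simplification comes from leaving the density unevaluated, as the integral \eqref{W}. This integral makes sense wherever the roots lie and whether or not they coincide. All the non-real cases then follow from the single identity \eqref{parts}. Besides \eqref{berger}, the proof uses only the Fubini--Tonelli and Weierstrass approximation theorems.

The ingredients have precedents. For polynomials with roots in the open left half plane, the density is written as a convolution of exponentials, and as an integral over a simplex, in \cite[Section 3]{RZ}. Integration by parts against $1-\cos$ is a classical way to determine the sign of a sine integral; see \cite{Tu} for related positivity results. The sign of the inverse transform of a reciprocal cubic has also been studied in probability, by Lukacs and Sz\'asz \cite{LS} and Takano \cite{Ta}, and in control theory \cite{DT}. We have not compared our argument with the proofs in these last three papers, and we claim no novelty for the sign criterion itself.

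Theorem \ref{main} and Corollary \ref{coro} are proved in Section \ref{proof}. The next example shows what the proof gives on and beyond the threshold.

\begin{example}
If $s_1=s_2=2$, the roots of $p$ are $-1$ and $-1\pm i/\sqrt2$, and
\[
\|z^n\|^2_{\mathscr H_\kappa}=3\int_0^1t^n\Big(1-\cos\frac{\log t}{\sqrt2}\Big)\,dt\qquad(n\in\mathbb N).
\]
If $s_1=s_2=6$, the roots are $-1$ and $\pm i/\sqrt6$, and the only possible density is negative at $t=e^{-2\pi\sqrt6}$. This pair answers Question \ref{Q} in the negative.
\end{example}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $\alpha,\beta\in\mathbb C\setminus\mathbb N$ be either both real or complex conjugates. For $n\in\mathbb N$ and $x\ge0$, put
\begin{equation}\label{W}
m_n=\frac1{(n+1)(n-\alpha)(n-\beta)},\qquad
W(x)=\iint\limits_{\substack{u,v\ge0\\u+v\le x}}e^{(\alpha+1)u+(\beta+1)v}\,du\,dv .
\end{equation}
The function $W$ is continuous, and it is real-valued because the triangle is symmetric in $u$ and $v$. Substituting $t=e^{-x}$ and integrating first over $x\in[u+v,\infty)$, we get
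\begin{equation}\label{fubini}
\begin{split}
\int_0^1t^n\,W(-\log t)\,dt&=\int_0^\infty e^{-(n+1)x}\,W(x)\,dx\\
&=\frac1{n+1}\int_0^\infty e^{(\alpha-n)u}\,du\int_0^\infty e^{(\beta-n)v}\,dv .
\end{split}
\end{equation}
If $\alpha$ and $\beta$ are real, this holds in $[0,\infty]$ for every $n\in\mathbb N$, by Tonelli's theorem. Applying this to $\re\alpha$ and $\re\beta$ gives absolute convergence whenever $n>\max\{\re\alpha,\re\beta\}$. For such $n$, Fubini's theorem justifies \eqref{fubini} in general, and the common value is $m_n$.

\begin{lemma}\label{lem}
With the notation of \eqref{W}, the following hold.
\begin{enumerate}
\item[(i)] If $W\ge0$ and $\re\alpha,\re\beta<0$, then $\{m_n\}$ is a Hausdorff moment sequence.
\item[(ii)] If $\{m_n\}$ is a Hausdorff moment sequence, then $W\ge0$ and $\int_0^1W(-\log t)\,dt$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the measure $W(-\log t)\,dt$ represents $\{m_n\}$ by \eqref{fubini}. For (ii), let $\mu$ represent $\{m_n\}$, and fix $N\in\mathbb N$ larger than $\re\alpha$ and $\re\beta$. The finite real measures $t^N\,d\mu(t)$ and $t^NW(-\log t)\,dt$ on $[0,1]$ have the same moments $m_N,m_{N+1},\ldots$, so they are equal by the Weierstrass theorem. Hence the continuous function $W(-\log t)$ is the density of the finite positive measure $\mu$ on $(0,1]$.
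\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The coefficient of $z^n\overline w^n$ in $\kappa_{s_1}\kappa_{s_2}$ is
\begin{align*}
p(n)=\sum_{k=0}^n(s_1k+1)\big(s_2(n-k)+1\big)
&=\mathfrak p\binom{n+1}3+\mathfrak s\binom{n+1}2+n+1\\
&=\frac{\mathfrak p}6\,(n+1)(n-\alpha)(n-\beta),
\end{align*}
where
\begin{equation}\label{roots}
\alpha+\beta=1-\frac{3\mathfrak s}{\mathfrak p},\qquad\alpha\beta=\frac6{\mathfrak p}.
\end{equation}
Thus $p$ is a cubic, and it is positive and increasing on $\mathbb N$. By \eqref{berger}, $\mathscr H_\kappa$ is subnormal if and only if $\{m_n\}$ is a Hausdorff moment sequence.

(1) Let $\alpha$ and $\beta$ be real. Then $W\ge0$, since its integrand is positive. By \eqref{fubini} with $n=0$, the integral $\int_0^1W(-\log t)\,dt$ is finite if and only if $\alpha<0$ and $\beta<0$. Lemma \ref{lem} now gives both implications.

(2) Let $\alpha+1=c+ib$ and $\beta+1=c-ib$ with $c\in\mathbb R$ and $b>0$, so that $c=\re z_0+1$. With $y=u+v$,
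\[
W(x)=\int_0^xe^{cy}\int_0^ye^{ib(2u-y)}\,du\,dy=\frac1b\int_0^xe^{cy}\sin by\,dy .
\]
Integrating by parts, we obtain
\begin{equation}\label{parts}
b^2\,W(x)=e^{cx}(1-\cos bx)-c\int_0^xe^{cy}(1-\cos by)\,dy .
\end{equation}
If $c\le0$, then \eqref{parts} shows that $W\ge0$, and $\mathscr H_\kappa$ is subnormal by Lemma \ref{lem}(i). If $c>0$, then \eqref{parts} shows that $W(2\pi/b)<0$, and $\mathscr H_\kappa$ is not subnormal by Lemma \ref{lem}(ii).
\end{proof}

It remains to deduce Corollary \ref{coro}. By \eqref{roots}, the roots $\alpha,\beta$ are real and negative exactly when $3\mathfrak s-\mathfrak p\ge\sqrt{24\mathfrak p}$, and $\alpha+\beta\le-2$ exactly when $\mathfrak s\ge\mathfrak p$. For non-real roots, the latter condition says that $\re z_0\le-1$. For real roots, it forces both to be negative, since $\alpha\beta>0$. This proves the first assertion. When $s_1=s_2=s$, the two conditions become $s\le6-\sqrt{24}$ and $s\le2$, and the first implies the second.

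\begin{thebibliography}{99}

\bibitem{ABCS} K. S. Amritha, S. Bera, S. Chavan and S. S. Sequeira, \emph{Subnormality of the quotients of $\mathbb T^d$-invariant Hilbert modules}, arXiv:2603.07583.

\bibitem{AC} A. Anand and S. Chavan, \emph{Module tensor product of subnormal modules need not be subnormal}, J. Funct. Anal. \textbf{272} (2017), 4752--4761; arXiv:1608.08113.

\bibitem{AC2} A. Anand and S. Chavan, \emph{A moment problem and joint $q$-isometry tuples}, Complex Anal. Oper. Theory \textbf{11} (2017), 785--810.

\bibitem{Co} J. B. Conway, \emph{The Theory of Subnormal Operators}, Math. Surveys Monogr. 36, Amer. Math. Soc., Providence, RI, 1991.

\bibitem{DT} R. Drummond and M. C. Turner, \emph{Externally positive linear systems from transfer function properties}, IEEE Control Syst. Lett. \textbf{7} (2023), 3908--3913.

\bibitem{LS} E. Lukacs and O. Sz\'asz, \emph{Certain Fourier transforms of distributions}, Canad. J. Math. \textbf{3} (1951), 140--144.

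\bibitem{RZ} Md. R. Reza and G. Zhang, \emph{Hausdorff moment sequences induced by rational functions}, arXiv:1903.00116.

\bibitem{Sa} N. Salinas, \emph{Products of kernel functions and module tensor products}, Oper. Theory Adv. Appl. \textbf{32} (1988), 219--241.

\bibitem{Ta} K. Takano, \emph{Certain Fourier transforms of distributions}, T\^ohoku Math. J. (2) \textbf{3} (1951), 306--315.

\bibitem{Tu} E. O. Tuck, \emph{On positivity of Fourier transforms}, Bull. Austral. Math. Soc. \textbf{74} (2006), 133--138.

\end{thebibliography}

\end{document}
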